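\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\G}{\Gamma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Orb}{\mathcal{O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{A virtual Andreev theorem in Hilbert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{20F55, 22E40, 57M50}

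\begin{document}

\begin{abstract}
We determine the Coxeter groups which have a finite index subgroup dividing a properly convex open set of dimension three. For an irreducible large Coxeter group, this happens if and only if the nerve is a $2$-sphere and the group does not contain $F_2\times\Z$.

More generally, we prove a converse, up to finite cover, to Benoist's decomposition theorem for all closed $3$-orbifolds in which each Euclidean suborbifold of the decomposition is crossed by a mirror. No rigidity or arithmeticity of the hyperbolic pieces is assumed, and their cusp shapes need not agree.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsubsection*{General Framework}

A discrete group of projective transformations \emph{divides} a properly convex open subset $\Omega$ of the projective sphere $\Sp^d$ when it preserves $\Omega$ with compact quotient. When the group is torsion-free, the quotient is a closed \emph{convex projective manifold}. An abstract group \emph{virtually divides} $\Omega$ when one of its finite index subgroups is isomorphic to a group dividing $\Omega$.

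In dimension three, Benoist \cite{Be} found a strong necessary condition. If $\Omega$ is indecomposable, the quotient is either hyperbolic or cut by tori and Klein bottles into hyperbolic pieces of finite volume. Ballas, Danciger and Lee \cite{BDL} ask whether, conversely, every such manifold is convex projective. The difficulty lies on the tori. Each piece has to be deformed until its cusps become totally geodesic boundary components, and the two holonomies obtained on a torus have to coincide. There are as many equations as expected parameters, so a solution has no evident reason to exist.

The first examples with tori came from Coxeter groups, through the theorem of Tits and Vinberg \cite{Vi}; see \cite{Be,M1}, and \cite{M2} for actions of finite covolume. In hyperbolic space, Andreev's theorem \cite{An} says exactly which Coxeter groups occur. Its projective counterpart is one of the problems raised in \cite{CLM}. We solve this problem up to finite index.

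\subsubsection*{Precise Framework}

Let $(W,S)$ be a Coxeter system with $S$ finite. Its \emph{nerve} is the simplicial complex formed by the subsets of $S$ which generate a finite group. We call $W$ \emph{large} when it is not virtually abelian. Two subsets of $S$ are \emph{orthogonal} when they are disjoint and commute.

\begin{main}\label{A}
Let $W$ be an irreducible large Coxeter group. The following are equivalent.
\begin{enumerate}
\item $W$ virtually divides a properly convex open subset of $\Sp^3$.
\item The nerve of $W$ is a $2$-sphere, and $W$ does not contain $F_2\times\Z$.
\item The nerve of $W$ is a $2$-sphere, and there are no orthogonal subsets $T,U\subset S$ with $W_T$ infinite and $W_U$ large.
\end{enumerate}
\end{main}

The other Coxeter groups are easy to treat (Remark \ref{rest}). For right-angled groups, the criterion reads as follows.

\begin{maincor}\label{RA}
Let $L$ be a flag triangulation of the $2$-sphere which is not a suspension. The right-angled Coxeter group with nerve $L$ virtually divides a properly convex open subset of $\Sp^3$ if and only if, whenever two non-adjacent vertices have three common neighbours, these three span at least two edges.
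\end{maincor}

Most of the Euclidean subgroups allowed by Theorem \ref{A} are out of reach of the Tits--Vinberg construction. If $W$ is as in the theorem and itself divides a convex set as a reflection group, then $S$ has no orthogonal pair of subsets generating infinite groups, and its affine triangles are all of type $(3,3,3)$ \cite{DGKLM}. Theorem \ref{A} also allows the types $(2,4,4)$, $(2,3,6)$ and $(2,2,2,2)$. In the last case, the rectangular cusps on the two sides may have different shapes.

We deduce Theorem \ref{A} from a statement about orbifolds. A \emph{hyperbolic gluing} is a closed connected $3$-orbifold, finitely covered by a manifold, which is cut by a non-empty family of disjoint Euclidean $2$-suborbifolds into complete hyperbolic orbifolds of finite volume.

\begin{main}\label{B}
Let $\Orb$ be a hyperbolic gluing in which every Euclidean suborbifold of the decomposition is crossed by a mirror. Then $\Orb$ is finitely covered by a convex projective manifold.
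\end{main}

For instance, take finitely many hyperbolic $3$-manifolds of finite volume with totally geodesic boundary, all of whose cusps are annuli. Glue the annuli in pairs in any way, and double the result. The closed manifold so obtained has a convex projective finite cover.

The proof has three steps. We first find a finite cover in which the mirrors are disjoint and still cross every torus. We then close the cusps of the pieces into edges of very small angle, and bend along many copies of the mirrors. This turns the edges into totally geodesic tori. A suitable cyclic cover lets us prescribe the holonomy of each torus independently of the others. Finally we glue, and exhibit a convex function on the cone over the closed manifold.

Mirrors are essential to the argument. We do not settle the question of \cite{BDL} for general manifolds, even up to finite cover, and we do not decide when the cover in Theorem \ref{B} can be avoided.

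\subsubsection*{Other works around the subject}

Marquis \cite{M1} classified the convex projective Coxeter $3$-orbifolds whose underlying polyhedron is a truncation polyhedron. The closest earlier work to Theorem \ref{B} is \cite{BDL}. It treats the double, along its cusps, of a hyperbolic manifold which is infinitesimally projectively rigid rel boundary. It also treats certain gluings of covers of a reflection orbifold with a cusp of type $(3,3,3)$. In both cases the cusp shapes on the two sides of a torus agree.

Projective bending is due to Johnson and Millson \cite{JM}. Kapovich \cite{Ka} used it to correct cone angles. The idea of bending a cone-manifold until its singular locus opens into a totally geodesic boundary is taken from Blayac and Viaggi \cite{BV}. The new ingredients here are the choice of the mirrors and the solution of the matching equations.

\subsubsection*{Plan of the article}

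Section 1 collects the results we quote, and Section 2 fixes the setting. Sections 3, 4 and 5 carry out the three steps of the proof of Theorem \ref{B}. Section 6 returns to Coxeter groups.

\section{Preliminaries}

\subsection{A criterion for convexity}

Our projective structures on a $3$-manifold $M$ come with a holonomy in $\mathrm{GL}_4(\R)$. The cones over the charts then glue to an affine $4$-manifold $\hat M$, on which $\R_{>0}$ acts by homotheties with quotient $M$.

\begin{theorem}[Koszul \cite{Ko}]\label{koszul}
Suppose that a closed connected affine manifold carries a smooth closed $1$-form whose covariant derivative is positive definite. Then its developing map is a diffeomorphism onto a convex open set which contains no line.
\end{theorem}

\subsection{Bending}\label{bending}

Let $M$ be a hyperbolic manifold, complete or not. The Lorentzian form defines a negative function $q$ on $\hat M$. Let $F$ be a properly embedded, co-oriented, totally geodesic surface, and let $t\in\R$. In a chart, $F$ lies in a hyperplane $\{\nu=0\}$, where $\nu$ is a unit linear form. Let $\beta_t$ be the linear map which fixes this hyperplane pointwise and multiplies its orthogonal line by $e^t$.

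\emph{Bending along $F$ with parameter $t$} consists in cutting along $F$ and regluing, the charts on the positive side being composed with $\beta_t$. This makes sense because $\beta_t$ commutes with the isometries preserving the co-oriented plane. Reversing the co-orientation replaces $t$ by $-t$.

The function $q$ survives on the new cone. In a chart which crosses $F$, it equals the Lorentzian form on one side, and differs from it by $(e^{-2t}-1)\nu^2$ on the other. In particular \emph{$q$ is of class $C^1$}.

\subsection{Separability}

A subset of a group is \emph{separable} when it is closed in the profinite topology.

\begin{theorem}\label{sep}
Let $M$ be a closed orientable $3$-manifold, cut by a non-empty family of tori into hyperbolic pieces of finite volume.
\begin{enumerate}
\item (Hempel \cite{He}, Wilton--Zalesskii \cite{WZ}.) The group $\pi_1M$ is residually finite. Given a finite cover of each piece, there is a finite cover of $M$ all of whose pieces factor through the given covers.
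\item (Sun \cite[Theorem 1.3]{Su}.) A finitely generated subgroup of $\pi_1M$ is separable if none of its intersections with the conjugates of the groups of the pieces is a virtual fibre subgroup.
\end{enumerate}
\end{theorem}

The second point is the case of Sun's theorem in which the almost fibred surface is empty.

\begin{theorem}[Minasyan--Mineh \cite{MM}]\label{dcs}
In a finitely generated Kleinian group, the product of two finitely generated subgroups is separable.
\end{theorem}

\section{The setting}

\subsection{Blocks, flats and walls}

Write a hyperbolic gluing as $\Orb=W\backslash Y$, where $Y$ is the universal cover. Until Section 6, $W$ need not be a Coxeter group. The space $Y$ is a union of \emph{blocks}, each identified with the complement in $\HH^3$ of a family of disjoint open horoballs. The boundary horospheres are the \emph{flats}. Each flat lies in two blocks, and the adjacency graph of the blocks is a tree. The group $W$ permutes the blocks by hyperbolic isometries.

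We fix a $W$-invariant proper path metric on $Y$. We also fix a finite index subgroup $\G_0$ which acts freely, preserves the orientation, and does not exchange the two sides of any flat. Theorem \ref{sep} applies to its finite index subgroups.

A \emph{reflection} is an element of $W$ which preserves some block and acts on it as a hyperbolic reflection. If its mirror meets a flat of this block, it passes through the centre of the corresponding horoball. The element then acts on the flat as a Euclidean reflection, and on the next block as a hyperbolic one. Its fixed set in $Y$ is therefore a connected, properly embedded surface, which we call a \emph{wall}. A wall separates $Y$, and its stabiliser acts cocompactly on it. A wall which meets a flat \emph{crosses} it along a line, and distinct walls give distinct lines.

The hypothesis of Theorem \ref{B} means that every flat is crossed by a wall.

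\subsection{Families of walls}

\begin{de}
A \emph{family} is a set of walls invariant under a finite index subgroup of $W$. It is \emph{disjoint} when its walls are pairwise disjoint, and \emph{$R$-sparse} when they are pairwise at distance greater than $R$.

Let $Z$ be the union of the walls of a family. A \emph{cluster} is a component of $Z$, and a \emph{region} is a component of $Y\smallsetminus Z$. A flat $E$ is \emph{striped} when $Z\cap E$ is a non-empty union of parallel lines. The family is \emph{tree-like} when no cluster contains two lines of the same striped flat.
\end{de}

If $E$ meets $Z$ and is not striped, then $Z\cap E$ is connected. A disjoint family is tree-like, and every flat that it crosses is striped. The \emph{parity} of a region is that of the number of walls of the family which separate it from a base region. It is preserved by a finite index subgroup of $W$.

\section{Choosing the walls}

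The goal of this section is the following statement.

\begin{propo}\label{walls}
If every flat is crossed by a wall, then there is a disjoint family which crosses every flat.
\end{propo}

\subsection{The lemmas}

\begin{lemma}\label{orbits}
For every $R$, there is a finite index subgroup of $W$ all of whose orbits of walls are $R$-sparse.
\end{lemma}

\begin{proof}
Up to conjugacy, there are finitely many pairs $(\sigma,\sigma')$ of distinct reflections whose walls are at distance at most $R$. By residual finiteness, some finite index normal subgroup $\G$ contains none of the products $\sigma\sigma'$. On the other hand, $\sigma\sigma'\in\G$ whenever $\sigma'=\gamma\sigma\gamma^{-1}$ with $\gamma\in\G$.
\end{proof}

\begin{lemma}\label{phi}
Let $\A$ be a tree-like family. There are a finite index subgroup $\G\subset\G_0$ preserving $\A$ and a morphism $\varphi:\G\to\Z$ which vanishes on the stabiliser of every cluster, and on the stabiliser of no striped flat.
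\end{lemma}

\begin{proof}
Start with a finite index subgroup $\G_1\subset\G_0$ preserving $\A$ and the parity. The stabiliser $H\subset\G_1$ of a cluster $C$ acts cocompactly on $C$, so it is finitely generated. Let $B$ be a block. If $C$ misses $B$, the stabiliser of $B$ in $H$ preserves the flat of $B$ which faces $C$, so it is abelian. If $C$ meets $B$, this stabiliser contains the group of a totally geodesic surface of finite area. A virtual fibre subgroup contains no such group, since the surface would be properly homotopic to a finite cover of the fibre. By Theorem \ref{sep}, $H$ is separable.

Two consecutive lines of a striped flat lie in distinct clusters, and there are finitely many orbits of such pairs of lines. After passing to a finite index subgroup, we may therefore assume that these two clusters are never in the same $\G_1$-orbit.

Let $\mathcal T$ be the bipartite graph in which a cluster is joined to each region that it touches. It is the nerve of a covering of the simply connected space $Y$ by connected open sets, namely the regions and small neighbourhoods of the clusters. Hence it is a tree. We get a morphism from $\G_1$ onto the free group $\Phi=\pi_1(\G_1\backslash\mathcal T)$, which kills the vertex stabilisers.

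The successive lines and strips of a striped flat form a bi-infinite path in $\mathcal T$. Its image in $\G_1\backslash\mathcal T$ does not backtrack at a region, by the choice of $\G_1$. It does not backtrack at a cluster, since consecutive strips have opposite parities. An element of $\G_1$ which preserves the flat and shifts this path thus has a non-trivial image in $\Phi$.

By M.~Hall's theorem, each non-trivial element of $\Phi$ belongs to a basis of a finite index subgroup. There are finitely many orbits of flats. Hence there is a finite index normal subgroup $\Phi'$, with preimage $\G\subset\G_1$, such that the stabiliser in $\G$ of each striped flat has non-zero image in $H_1(\Phi',\Z)$. A generic morphism $\Phi'\to\Z$ gives $\varphi$.
\end{proof}

\begin{rem}\label{modp}
The conclusion persists when $\G$ is replaced by a finite index subgroup. Let $p$ be a large prime and $\G_p$ the kernel of $\varphi$ modulo $p$. The stabilisers in $\G$ of the clusters lie in $\G_p$, so each $\G$-orbit of clusters splits into $p$ orbits under $\G_p$. The stabiliser in $\G$ of any striped flat permutes these $p$ orbits transitively.
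\end{rem}

\begin{lemma}\label{thin}
For every $R$, a disjoint family contains an $R$-sparse family which crosses the same flats.
\end{lemma}

\begin{proof}
The clusters are the walls. Take $\G$ and $\varphi$ as in Lemma \ref{phi}. By Lemma \ref{orbits}, we may assume that each of the $k$ orbits of $\G$ in the family is $R$-sparse. There is a constant $C$ such that, modulo its stabiliser in $\G$, a wall is within distance $R$ of at most $C$ walls. So a $\G_p$-orbit is within distance $R$ of at most $C$ other $\G_p$-orbits, for every $p$.

If $p>kC$, we can choose successively one $\G_p$-orbit in each $\G$-orbit so that their union is $R$-sparse. By Remark \ref{modp}, for $p$ large each chosen orbit crosses the same flats as the $\G$-orbit which contains it.
\end{proof}

\begin{lemma}\label{treelike}
There is a constant $R_0$ such that the union of two $R_0$-sparse families is tree-like.
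\end{lemma}

\begin{proof}
By cocompactness, we can choose $R_0$ so that two points of a block at distance at most $12$ in $\HH^3$ are at distance at most $R_0$ in $Y$. Let $Z$ be the union of the walls of the two families. Suppose that a path in $Z$ joins two lines of a striped flat.

\emph{Reduction to one block.} Cut the path into subpaths, each contained in a block and with ends on flats. Choose the flat, the path and the subdivision so that the number of subpaths is minimal. Consecutive subpaths then lie in distinct blocks. Since the blocks form a tree, some subpath has both ends on the same flat $E$. If it is not the only subpath, minimality shows that its ends lie in the same component of $Z\cap E$. We can then replace it by a path in $Z\cap E$ and merge this path with a neighbouring subpath. So the whole path lies in one block.

\emph{The argument in a block.} Use the upper half-space model, with the striped flat centred at $\infty$. The walls of $Z$ give hemispheres and parallel vertical planes. The path provides a chain of these which joins two distinct vertical planes, and in which the boundaries of consecutive terms meet in $\mathbb C$. Take a shortest such chain. It has interior terms, and they are all hemispheres.

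Let $P$ be an interior term of smallest radius, $x$ its top, and $P',P''$ its neighbours. Rescale so that $P$ has radius $1$. Then $P'$ is vertical or has radius at least $1$, and its boundary meets that of $P$. So $P'$ contains a point of height $1$ at horizontal distance at most $2$ from $x$. The same holds for $P''$. The three planes thus meet the closed hyperbolic ball $\Delta$ of centre $x$ and radius $2$.

Suppose that $\Delta$ meets the block. A plane which enters one of the horoballs passes through its centre, so each of the three planes meets the block within distance $6$ of $x$. Two of them belong to the same family, which contradicts the choice of $R_0$.

Hence $\Delta$ lies in one horoball, and $P,P',P''$ all pass through its centre. This centre is in $\mathbb C$, because $P$ is a hemisphere. We can therefore delete $P$ from the chain, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{walls}}

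By Lemma \ref{orbits}, the set of all walls is partitioned into finitely many disjoint families. By induction, it is enough to prove the following: if $\A$ and $\B$ are disjoint families with no wall in common, then $\A\cup\B$ contains a disjoint family which crosses the same flats as $\A\cup\B$.

By Lemmas \ref{thin} and \ref{treelike}, we may assume that $\A\cup\B$ is tree-like. Apply Lemma \ref{phi} and Remark \ref{modp} to $\A\cup\B$, with $\G$ preserving both $\A$ and $\B$. In each $\G$-orbit of clusters, paint one $\G_p$-orbit black and the others white. Keep the walls of $\A$ which lie in black clusters, and the walls of $\B$ which lie in white clusters. They form a disjoint family.

Let $E$ be a flat crossed by $\A\cup\B$. If $E$ is not striped, it is crossed by walls of both $\A$ and $\B$, all in one cluster, and some of them are kept. If $E$ is striped, take a wall which crosses it. Its translates under the stabiliser of $E$ lie in clusters of both colours, so one of them is kept. \qed

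\subsection{Reduction to a double}\label{double}

Let $\A$ be given by Proposition \ref{walls}. Choose a finite index subgroup $\G\subset\G_0$ preserving $\A$ and the parity. By Lemma \ref{orbits}, we may assume that the walls through two consecutive lines of a flat are never in the same $\G$-orbit. Cut $\G\backslash Y$ along the image of $\A$, and let $X$ be a component. This compact orientable manifold has the following properties.
\begin{itemize}
\item The flats give disjoint annuli in $X$. Each of them joins two distinct components of $\partial X$.
\item These annuli cut $X$ into \emph{pieces}. Each piece is a hyperbolic manifold of finite volume with totally geodesic boundary, and all its cusps are annular.
\item The double $DX$ is a finite cover of $\Orb$.
\end{itemize}
The last point holds because $X$, with its boundary regarded as a mirror, is a closed orbifold mapping to $\Orb$ by a local isomorphism. It remains to find a convex projective finite cover of $DX$.

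\section{Opening the cusps}

\subsection{The statement}

Number the components of $\partial X$ by distinct integers. A \emph{face} is a boundary component $F$ of a piece, or of a cover of a piece. Its \emph{index} $i(F)$ is the number of the corresponding component of $\partial X$.

Each annulus doubles to a torus of $DX$. A basis of its fundamental group consists of the core $\lambda$ of the annulus and the double $\mu$ of a transverse arc. We orient $\mu$ so that it leaves $X$ through the boundary component of larger index.

\begin{propo}\label{open}
There exist $\ell>0$, $c\in(0,1)$ and, for each annulus, numbers $a>b>1$ with the following property. Put
\[
h(\lambda)=\diag(e^{\ell},e^{-\ell},1,1),\qquad h(\mu)=\diag(1,1,a,b).
\]
For each piece $N$, some finite cover of $DN$ has a projective structure obtained by bending an incomplete hyperbolic metric along disjoint surfaces. The cone over each of its ends is the quotient of
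\[
U^+=\{(x_1,x_2,x_3,y)\in\R_{>0}^4\ :\ r(x_3,y)^2<c\,x_1x_2\}
\]
by the fundamental group of the end, acting through $h$. On this set, $q=r^2-x_1x_2$. The function $r$ depends on the end. It is positive, convex, $C^1$, homogeneous of degree one, and invariant under a positive power of $\diag(a,b)$.
\end{propo}

What matters is that $h$ depends only on the annulus, and not on the side from which we approach it.

\subsection{From cusps to edges}

The first lemma is the equivariant form of Thurston's Dehn filling theorem; compare \cite{CS}.

\begin{lemma}\label{dehn}
For every small $\ell>0$, a piece $N$ has a hyperbolic metric with totally geodesic faces, in which each end $e$ is completed by a closed geodesic of length $\ell$. Its two faces meet along this geodesic at an angle $\theta_e=\kappa_e\ell+o(\ell)$, where $\kappa_e>0$.
\end{lemma}

\begin{proof}
The double $DN$ is a complete orientable hyperbolic manifold of finite volume. By \cite[Chapter 5]{Th} and \cite{NZ}, the small deformations of its holonomy are parametrised by the complex lengths $u_e$ of the curves $\lambda_e$, taken up to sign. The complex length of $\mu_e$ is $u_e\zeta_e(u)$, where $\zeta_e$ is holomorphic and $\zeta_e(0)$ is the cusp shape. Since $\mu_e$ is orthogonal to $\lambda_e$, we have $\zeta_e(0)=\pm2i\kappa_e$ with $\kappa_e>0$.

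The involution of $DN$, followed by complex conjugation, acts by $u\mapsto\bar u$. When all the $u_e$ equal $\ell$, the representation is invariant. It therefore extends to the group of $N$ regarded as an orbifold with mirrors, and deforms the hyperbolic structure of a compact core of this orbifold. At an end, the two reflections commute with the translation $\lambda_e$, so their planes contain its axis. Their product $\mu_e$ is a rotation of angle $2\kappa_e\ell+o(\ell)$. The end is completed by the wedge between the two planes.
\end{proof}

\subsection{Two covers}

We fix a piece $N$, with the metric of Lemma \ref{dehn}.

\begin{lemma}\label{bigon}
There is a finite cover $N'\to N$, independent of $\ell$, in which two ends joining the same pair of faces lie over the same end of $N$.
\end{lemma}

\begin{proof}
We use the complete metric. Let $e\neq e'$ be two ends of $N$ joining the same faces. Lift them to cusps joining the pairs of planes $(P,P')$ and $(P,gP')$, with $g\in\pi_1N$. Let $H,H'$ be the stabilisers of $P,P'$. Two disjoint planes have at most one common ideal point, so $g\notin HH'$.

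By Theorem \ref{dcs}, there is a finite index normal subgroup $G$ with $g\notin HH'G$, for each of the finitely many pairs $(e,e')$. Suppose that lifts of $e$ and $e'$ join the same faces in the cover defined by $G$. Since the two faces have different indices, some $\gamma\in\pi_1N$ then satisfies $\gamma P\in GP$ and $\gamma gP'\in GP'$. This gives $\gamma\in HG$ and $\gamma g\in H'G$, so $g\in HH'G$, a contradiction.
\end{proof}

Let $\E$ be the set of pairs $e=(F,F')$ of faces of $N'$ which are joined by an end, with $i(F)>i(F')$. By Lemma \ref{bigon}, $\theta_e$ and $\kappa_e$ are well defined for $e\in\E$. Put $T_e=i(F)-i(F')\geqslant1$.

We will choose distinct integers $n_F$, one for each face, and a large prime $m$. Take copies $N^+_n$ of $N'$ and mirror copies $N^-_n$, for $n\in\Z/m$. Glue the face $F$ of $N^+_n$ to the face $F$ of $N^-_{n+n_F}$. The result is a finite cover $N''$ of $DN$. We bend it along the face $F$ of $N_n^+$, co-oriented outwards, with a parameter $t_{F,n}$. We always impose
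\begin{equation}\label{sum}
\sum_{n\in\Z/m}t_{F,n}=i(F).
\end{equation}

For $e=(F,F')$, put $d_e=n_F-n_{F'}$, which is invertible modulo $m$. Turning around an edge of type $e$ in the direction of $\mu$, we meet $N^+_0,N^+_{d_e},N^+_{2d_e},\dots$, alternating with mirror copies. We enter each $N^+_n$ through $F'$ and leave it through $F$. The loop closes up after $2m$ wedges, and the successive bending parameters are
\begin{equation}\label{seq}
(\tau_1,\dots,\tau_{2m})=(t_{F,0},\,-t_{F',d_e},\,t_{F,d_e},\,-t_{F',2d_e},\,\dots,\,-t_{F',0}).
\end{equation}
Their sum is $T_e$.

\subsection{The holonomy around an edge}

Write $\R^4$ as the orthogonal sum of the Lorentzian plane spanned by the edge and a Euclidean plane $\Pi$. The loop $\mu^m$ acts trivially on the first plane. On $\Pi$, in an orthonormal basis whose first vector $\epsilon_1$ points along the initial face, it acts by
\[
P_e=R\,\diag(1,e^{\tau_1})\,R\,\diag(1,e^{\tau_2})\cdots R\,\diag(1,e^{\tau_{2m}}),
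\]
where $R$ is the rotation of angle $\theta_e$. Thus $\det P_e=\exp T_e$. Expand the trace according to the number of off-diagonal entries of $R$ which are used. This number is even, and we obtain
\begin{equation}\label{trace}
\tr P_e=1+\exp T_e-\theta_e^2\,G_e+O(\theta_e^4),
\end{equation}
where
\[
G_e=m(1+\exp T_e)+\sum_I\exp\Big(\sum_{j\in I}\tau_j\Big).
\]
Here $I$ runs over the non-empty proper cyclic intervals of $\Z/2m$. The error is uniform when the parameters stay in a compact set.

The determinants already agree on the two sides of an annulus. To make the traces agree, we need to control the numbers $G_e$ independently, although a face is shared by many ends. We use the fact that different ends read the parameters of a face in different cyclic orders.

\subsection{Prescribing the traces}

An element $n\in\Z/m$ has a \emph{position} $k/m\in\R/\Z$ along $e\in\E$, defined by $n=kd_e$.

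\begin{lemma}\label{positions}
For every $\varepsilon>0$, the integers $n_F$ can be chosen so that, for all large primes $m$, the vectors of positions of the elements of $\Z/m$ are $\varepsilon$-dense in $(\R/\Z)^{\E}$.
\end{lemma}

\begin{proof}
As functions of the variables $n_F$, the fractions $1/d_e$ have distinct polar hyperplanes, so they are linearly independent. Given $C$, we can therefore choose distinct integers $n_F$ with no non-trivial integer relation $\sum k_e/d_e=0$ such that all $|k_e|\leqslant C$. Put $D=\prod d_e$. The circle subgroup $\{(xD/d_e)_e: x\in\R/\Z\}$ is then annihilated by no non-trivial character of size at most $C$. By Weyl's criterion, it is $\varepsilon/2$-dense when $C$ is large. Finally, the vector of positions of $n=jD$ is the point $x=j/m$ of this circle.
\end{proof}

\begin{lemma}\label{solve}
The integers $n_F$ can be chosen so that the following holds for every large prime $m$, then every large $K$, then every small $\ell$. There are parameters $t_{F,n}$ satisfying \eqref{sum}, bounded independently of $\ell$, such that
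\[
\tr P_e=1+\exp T_e-K\ell^2\qquad\text{for all }e\in\E.
\]
\end{lemma}

\begin{proof}
Start with $t_{F,n}=i(F)/m$. Introduce a variable $s_e$ for each $e=(F,F')\in\E$. Add $s_e$ to one parameter of $F$ and $-s_e$ to another, and do the same on $F'$. We call these four modifications the \emph{spikes} of $e$. They preserve \eqref{sum}.

The sequence \eqref{seq} of $e$ contains the four spikes of $e$. It also contains two opposite spikes of each $e'\neq e$ which has a face in common with $e$. By Lemma \ref{positions}, we can prescribe approximately the position of each spike along all the $e$ at once. We may thus place the spikes so that, in the cyclic sequence of each $e$ and with the signs of \eqref{seq}, they occur in successive groups of the form
\[
(s_e,s_e,-s_e,-s_e)\qquad\text{or}\qquad(s_{e'},-s_{e'}),\quad e'\neq e.
\]
The partial sums of the spikes then take only the values $0$, $2s_e$ and $s_{e'}$ for $e'\in\E$. The sum of the spikes in a cyclic interval is a difference of two such values. When all the variables are positive, we deduce that
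\[
G_e=c_e\exp(2s_e)+O\Big(\sum_{e'\in\E}\exp s_{e'}\Big).
\]
Here $c_e>0$ collects the intervals on which the spikes add up to $2s_e$. It is independent of the variables, as is the implied constant.

For $x\in[\frac12,2]^{\E}$, define $s_e$ by $\kappa_e^2c_e\exp(2s_e)=Kx_e$, and put
\[
\Psi_e(x)=\frac{1+\exp T_e-\tr P_e}{K\ell^2}.
\]
Fix $K$ and let $\ell$ tend to $0$. By \eqref{trace}, $\Psi_e$ converges uniformly to $\kappa_e^2G_e/K$, which equals $x_e+O(K^{-1/2})$. Hence, for $K$ large and then $\ell$ small, $|\Psi_e(x)-x_e|\leqslant\frac12$ for all $x$ and $e$. The continuous map $x\mapsto x-\Psi(x)+(1,\dots,1)$ then sends the cube to itself. At a fixed point, given by Brouwer's theorem, every $\Psi_e$ equals $1$.
\end{proof}

\subsection{Proof of Proposition \ref{open}}

Apply Lemma \ref{solve} with the same $m$, $K$ and $\ell$ for all the pieces. The characteristic polynomial of $P_e$ is
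\[
z^2-(1+\exp T_e-K\ell^2)\,z+\exp T_e,
\]
which depends only on the annulus of $X$ below $e$. For $\ell$ small, its roots are real and close to $1$ and $\exp T_e$. Its value at $1$ is $K\ell^2>0$, so both roots exceed $1$. We write them $a^m>b^m>1$.

Develop the $2m$ wedges around an edge into $\Pi$. They are consecutive sectors, going from the ray of $\epsilon_1$ to the ray of $P_e\epsilon_1$. The parameters are bounded and $\theta_e$ tends to $0$ with $\ell$, so for $\ell$ small their union is a sector of angle strictly between $0$ and $\pi$. In particular $\epsilon_1$ is not an eigenvector.

Since $P_e$ has positive distinct eigenvalues, this sector is a fundamental domain for its action on the rays of one of the four open quadrants bounded by its eigenlines. Choose coordinates $(x_3,y)$ on $\Pi$ in which $P_e=\diag(a^m,b^m)$ and this quadrant is the positive one. Choose coordinates $(x_1,x_2)$ on the Lorentzian plane in which the form is $-x_1x_2$ and $\lambda$ acts by $\diag(e^\ell,e^{-\ell})$.

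The developed wedges tile the quadrant, and each carries its own Euclidean norm. These norms define a function $r$, invariant under $P_e$, with $q=r^2-x_1x_2$. By \S\ref{bending}, $r$ is $C^1$. It is convex on each sector, hence convex. A hyperbolic tube of small radius $\rho$ around the edge is given by $r^2<\tanh^2(\rho)\,x_1x_2$. So the end has the required form, with $c=\tanh^2\rho$. \qed

\section{About the convex set}

\subsection{Gluing the pieces}

By Theorem \ref{sep}, there is a finite cover $M$ of $DX$ all of whose pieces cover the manifolds of Proposition \ref{open}. We give them the lifted structures.

Let $E$ be a torus of the decomposition of $M$. The cones over the two ends adjacent to $E$ are quotients of sets $U^+$ by the same action $h$ of $\pi_1E$. Apply $y\mapsto-y$, which commutes with $h$, to one of them. This defines $r$ for $x_3>0$ and $y\neq0$. Let $\alpha>0$ be such that $a^{-\alpha}b^{1+\alpha}=1$. On each side, the quotient
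\[
r(x_3,y)\big/\big(x_3^{-\alpha}|y|^{1+\alpha}\big)
\]
is a positive continuous periodic function of $\log(|y|/x_3)$. So $r$ extends continuously by $0$ on $\{y=0\}$.

For fixed $x_3$, the function $r$ is convex and positive on each side, and vanishes at $y=0$. It is therefore convex in $y$, and on each side it increases with $|y|$ from $0$ to $\infty$. By homogeneity, $r$ is convex on $\{x_3>0\}$. Its square is $C^1$, since $r$ is locally Lipschitz and vanishes on $\{y=0\}$. Put
\[
U=\{(x_1,x_2,x_3,y)\ :\ x_1,x_2,x_3>0,\ r(x_3,y)^2<c\,x_1x_2\}.
\]
The coordinates $[x_1:x_2:x_3]$ and $\mathrm{sign}(y)\,r/\sqrt{x_1x_2}$ identify $U/\R_{>0}$ with the product of an open triangle and an interval. The group $h(\pi_1E)$ preserves the second coordinate. It acts on the triangle as a lattice of the diagonal group. The quotient is thus a projective thickened torus, made of the two ends and the totally geodesic torus $\{y=0\}$.

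Inserting these tori, we obtain a projective structure on $M$ with holonomy $\varrho:\pi_1M\to\mathrm{GL}_4(\R)$. The function $q$ extends to a negative $C^1$ function on $\hat M$.

\subsection{Proof of Theorem \ref{B}}

We check the hypothesis of Theorem \ref{koszul} on the closed affine manifold $\hat M/\langle2\rangle$. Call a function \emph{strongly convex} when it is locally the sum of a convex function and a positive definite quadratic form.

Put $\psi_0=-\frac12\log(-q)$. On a Lorentzian cone this function has positive definite Hessian. Since $\psi_0$ is $C^1$ across the faces, it is strongly convex away from the tori. On $U$ it is convex. Indeed, $\sqrt{x_1x_2-s^2}$ is concave in $(x_1,x_2,s)$ and non-increasing in $s\geqslant0$, and $r$ is convex.

We now correct $\psi_0$ along the tori. On $U$, put $\beta=\log b/\log a\in(0,1)$ and
\[
v=(x_1x_2)^{(1-\beta)/2}x_3^{\beta},\qquad
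\psi_1=-\tfrac14\log(x_1x_2x_3v)+(y/v)^2 .
\]
The function $v$ transforms like $y$ under $h$ and under homotheties. Hence
\begin{equation}\label{equiv}
\psi_1(tx)=\psi_1(x)-\log t,\qquad
\psi_1(\gamma x)=\psi_1(x)-\tfrac14\log|\det\varrho(\gamma)|
\end{equation}
for $t>0$ and $\gamma\in\pi_1E$. Along $\{y=0\}$, the Hessian of $\psi_1$ is a combination with positive coefficients of $dx_1^2$, $dx_2^2$, $dx_3^2$ and $dy^2$. It is therefore positive definite near the torus.

The conditions \eqref{equiv} are stable under convex combinations. Using a partition of unity on $M$, we obtain a smooth function $\psi_1$ on the universal cover of $\hat M$ which satisfies \eqref{equiv} for all $\gamma\in\pi_1M$ and agrees with the above formula, up to constants, near the tori.

Let $\psi=\psi_0+\varepsilon\psi_1$. On a fixed neighbourhood of the tori, $\psi$ is strongly convex for every $\varepsilon>0$. On the complement, it is strongly convex for small $\varepsilon$, by compactness of $M$. The form $d\psi$ descends to a continuous closed $1$-form on $\hat M/\langle2\rangle$.

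It remains to smooth this form. Take a finite partition of unity $(\chi_j)$ subordinate to affine charts. In each chart, let $\psi^j$ be a regularisation of $\psi$ by convolution, and replace $\psi$ by $\psi+\sum\chi_j(\psi^j-\psi)$. This function is smooth. The Hessians of the $\psi^j$ have a uniform positive lower bound. The terms of the new Hessian involving derivatives of the $\chi_j$ are controlled by the $C^1$ norms of the $\psi^j-\psi$, which we can make arbitrarily small. So the new Hessian is positive definite.

By Theorem \ref{koszul}, the developing map identifies the universal cover of $\hat M$ with a convex open set containing no line. This set is invariant under homotheties, so it is the cone over a properly convex open subset $\Omega$ of $\Sp^3$, and $M=\pi_1M\backslash\Omega$. By \S\ref{double}, $M$ is a finite cover of $\Orb$. \qed

\section{Return to Coxeter groups}

\subsection{Proof of Theorem \ref{A}}

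$(2)\Leftrightarrow(3)$. A large Coxeter group contains $F_2$, and an infinite one contains $\Z$. So (2) implies (3). Conversely, if there is no orthogonal pair as in (3), then $W$ is hyperbolic relative to virtually abelian subgroups, by Caprace \cite{Ca}. Such a group does not contain $F_2\times\Z$.

$(1)\Rightarrow(2)$. Let $\G$ be a torsion-free finite index subgroup dividing $\Omega\subset\Sp^3$. It is a Poincar\'e duality group of dimension $3$. By Davis \cite[\S10.9]{Da}, a Coxeter group with such a subgroup is the product of a finite group and a Coxeter group whose nerve is a $2$-sphere. Since $W$ is irreducible, its nerve is a $2$-sphere.

If $\Omega$ were decomposable, a finite index subgroup of $\G$ would have infinite centre \cite{Ve}. This is impossible in an irreducible large Coxeter group \cite{Qi}. By Benoist's theorem \cite{Be}, $\G\backslash\Omega$ is hyperbolic or has only hyperbolic pieces. The centralisers of non-trivial elements of $\G$ are then virtually abelian, so $W$ does not contain $F_2\times\Z$.

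$(2)\Rightarrow(1)$. The Davis complex $Y$ of $W$ is a contractible $3$-manifold, and $\Orb=W\backslash Y$ is a closed Coxeter orbifold. It is finitely covered by a manifold, by Selberg's lemma. Schroeder \cite{Sc} deduces from Andreev's theorem that $\Orb$ is cut by Euclidean suborbifolds into pieces modelled on $\HH^3$, $\mathbb E^3$, $\mathbb E^2\times[-1,1]$ or $\HH^2\times\R$. A piece of the last kind would give a subgroup $F_2\times\Z$. The second kind is excluded because $W$ is large. A piece of the third kind is a neighbourhood of a Euclidean suborbifold, onto which we collapse it.

So either $\Orb$ is hyperbolic, and $W$ divides an ellipsoid, or $\Orb$ is a hyperbolic gluing. In the second case, let $E$ be a flat of $Y$. A mirror of $Y$ which meets $E$ either equals $E$ or crosses it. The mirrors cut $Y$ into compact chambers, and $E$ is connected and unbounded, so some mirror crosses $E$. Theorem \ref{B} applies. \qed

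\subsection{Proof of Corollary \ref{RA}}

Since $L$ is not a suspension, it is not a join, and its group is irreducible and large. A standard subgroup is infinite if and only if two of its generators are non-adjacent. It is large if and only if three of its generators span at most one edge. The condition of the corollary is therefore condition (3) of Theorem \ref{A}. \qed

\begin{rem}\label{rest}
Theorem \ref{A} gives the answer for all Coxeter groups. By Davis's theorem, after removing a finite direct factor, we need only consider groups whose nerve is a $2$-sphere. If such a group is not both irreducible and large, it is affine, or it is the product of an infinite dihedral group and a polygon group. It is then virtually $\Z^3$, or virtually the product of $\Z$ and a hyperbolic surface group. These groups divide a tetrahedron and a cone over a disc, respectively.
\end{rem}

\end{document}
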